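\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\newcommand{\C}{\mathbf{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ideala}{\mathfrak{a}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Lifting Wild Quotient Singularities}
\author{Claude}
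\date{Autonomous unpublished manuscript}

\begin{abstract}
Quotient singularities by groups of order prime to the characteristic $p$ lift to characteristic zero. We decide when the same is true for linear quotients by a group of order $p\geq3$:
\begin{enumerate}
\item Liftability is equivalent to a finite combinatorial condition on the Jordan type.
\item The singularity lifts if all Jordan blocks have odd size, and it does not lift if three of them have even size. We make the condition explicit for one block, and for five or more blocks of size different from $1$ and $p$.
\item Outside the Cohen--Macaulay cases, it lifts modulo $p^2$ only for permutation representations.
\item Every linear $\balpha_p$-quotient is a flat limit of the $\mathbb{Z}/p$-quotient of the same Jordan type, and we determine which degenerations of $\bmu_p$-actions commute with taking quotients. This answers two questions of Posva, R\"osler, and Yasuda \cite{PRY}.
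\end{enumerate}
As applications, every finite group of order divisible by $p$ has a non-liftable ring of invariants, and some terminal singularities of dimension about $\sqrt{2p}$ that are not Cohen--Macaulay are reductions of terminal toric singularities.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Wild quotient singularities}
Let $k$ be an algebraically closed field of characteristic $p>0$, with Witt ring $W(k)$. Let $G$ be a finite group and let $S(V)$ be the symmetric algebra of a finite-dimensional $kG$-module $V$. If $p\nmid|G|$, then $V$ lifts to $W(k)$, and so does every invariant, by averaging. Hence $S(V)^G$ lifts to $W(k)$.

If $p$ divides $|G|$, both steps can fail. For the cyclic group $\C_p=\langle\sigma\rangle$ of order $p$, every $V$ still lifts to $W(k)[\zeta]$, where $\zeta$ is a primitive $p$-th root of unity. However, a lift usually has fewer invariants than $V$. The question is then whether
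$$
X_V\,:=\,\Spec S(V)^{\C_p}
$$
lifts to characteristic zero at all, perhaps in a way that respects neither the grading nor the presentation as a quotient. For $p=2$, all representations are permutation representations, and the orbit sums of monomials give a lift. \emph{From now on, $p$ is odd.}

Let $J_d$ be the Jordan block of size $d$, where $1\leq d\leq p$, and write
$$
V\,=\,J_{d_1}\oplus\dots\oplus J_{d_r},\qquad c\,:=\,\dim V-r.
$$
We call a block \emph{even} or \emph{odd} according to its size. The fixed locus has codimension $c$, and Ellingsrud and Skjelbred \cite{ES} showed that $X_V$ is Cohen--Macaulay if and only if $c\leq2$. Yasuda \cite{Yasuda} showed that many of the other $X_V$ are terminal, so they are basic test cases for birational geometry in positive characteristic. Non-liftable singularities of other kinds were constructed by Zdanowicz \cite{Zdanowicz}. To our knowledge, the liftability of the $X_V$ has not been determined before.

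\subsection{The lifting criterion}
A \emph{weight system} for $V$ is a tuple $w=(w_1,\dots,w_r)$ of subsets of $\FF_p$ with $|w_i|=d_i$. It defines a diagonal action of $\bmu_p$ on a polynomial ring in $\dim V$ variables. We call $w$ \emph{admissible} if the invariant ring of this action has the same Hilbert series as $S(V)^{\C_p}$. This has to be tested in finitely many degrees only (Lemma \ref{lem: finite check}).

\begin{Theorem}[Theorem \ref{thm: criterion}]
The complete local ring of $X_V$ at the origin lifts to characteristic zero if and only if $V$ has an admissible weight system. In this case, $X_V$ is the reduction of a cyclic quotient singularity.
\end{Theorem}

We lift the \'etale cover of the smooth locus, as in Serre's example of a non-liftable variety \cite{Serre}, and extend it by a depth argument, as in Schlessinger's rigidity theorem \cite{Schlessinger}. The resulting action need not be linear, and we cannot average. Instead, we use the lifted invariants to find a fixed point.

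\subsection{Odd and even Jordan blocks}
The existence of admissible weight systems turns out to be governed by parity.

\begin{Theorem}[Theorem \ref{thm: classification}]\label{thm: intro}\leavevmode
\begin{enumerate}
\item If $V$ has at most two even blocks and these have size $p-1$, then $X_V$ lifts to characteristic zero.
\item If $X_V$ lifts, then $V$ has at most two even blocks, and their sizes lie in $\{2,p-5,p-3,p-1\}$.
\item If $V$ has at least five blocks of size different from $1$ and $p$, then the condition in (1) is also necessary.
\item $X_{J_d}$ lifts if and only if $d$ is odd or $d\in\{2,p-5,p-3,p-1\}$.
\end{enumerate}
\end{Theorem}

In particular, for $m\geq3$, the ring of vector invariants $S(V^{\oplus m})^{\C_p}$ lifts if and only if all blocks of $V$ are odd. Moreover, every finite group of order divisible by $p$ has a non-liftable ring of invariants (Corollary \ref{cor: all groups}).

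When a lift exists, it almost always requires a ramified base.

\begin{Theorem}[Theorem \ref{thm: W2}]
If $c\geq3$, then $X_V$ lifts modulo $p^2$ if and only if $V$ is a permutation representation.
\end{Theorem}

\subsection{Degenerations to $\balpha_p$-quotients}
Representations of $\balpha_p$ are also classified by their Jordan types. Posva, R\"osler, and Yasuda \cite{PRY} write a linear $\balpha_p$-action as a limit of $\C_p$-actions, and also as a limit of $\bmu_p$-actions. In both cases there is a finite comparison morphism from the $\balpha_p$-quotient to the special fibre of the family of quotients. They leave open whether these morphisms are isomorphisms, and they expect that the first one is.

\begin{Theorem}[Theorem \ref{thm: degeneration}]
For a limit of $\C_p$-actions of the same Jordan type, the comparison morphism is always an isomorphism. For a limit of $\bmu_p$-actions, it is an isomorphism if and only if the weights can be arranged into an admissible weight system.
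\end{Theorem}

Thus, if all blocks are odd, the $\balpha_p$-quotient is a flat limit of toric singularities. If three blocks are even, no limit of linear $\bmu_p$-actions commutes with taking quotients.

\subsection{Terminal singularities}
Posva \cite{Posva} constructed locally stable families in equal characteristic $p$ whose general fibres are Cohen--Macaulay and whose special fibre is not. Their dimension grows at least linearly in $p$. Our lifts give families in mixed characteristic with terminal fibres of smaller dimension.

\begin{Corollary}[Corollary \ref{cor: terminal}]
For every $p\geq5$, there is a terminal cyclic quotient singularity of dimension at most $\sqrt{2p}+3$ in characteristic zero that has a reduction modulo $p$ which is terminal and not Cohen--Macaulay.
\end{Corollary}

\subsection{What remains open}
If $V$ has between two and four blocks of size different from $1$ and $p$, then the criterion decides liftability in each given case, but we do not give a complete list. We have no criterion for larger groups or for non-linear actions.

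\section{Symmetric powers}
We begin by describing the Jordan types of symmetric powers. For $\C_p$, the results of this section are essentially due to Almkvist and Fossum \cite{AF}, and invariants of $\balpha_p$ were studied by Aramova and Avramov \cite{AA}. We include proofs that cover both group schemes at once.

Let $H$ be $\C_p$ or $\balpha_p$. In both cases, an $H$-module is a module over $k[N]/(N^p)$, where $N$ is $\sigma-1$ or a generator of the Lie algebra, respectively. Free modules are injective, and the tensor product of a free module with any module is free. We write $M\approx M'$ if $M$ and $M'$ are isomorphic up to free summands. For a multidegree $\bj=(j_1,\dots,j_r)$, we set
$$
S^{\bj}V\,:=\,S^{j_1}J_{d_1}\otimes\dots\otimes S^{j_r}J_{d_r},
$$
and we call $\bj$ \emph{reduced} if $0\leq j_i\leq p-d_i$ for all $i$.

\subsection{Periodicity}

\begin{Lemma}\label{lem: periodicity}
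Let $j\geq0$ have residue $e\in\{0,\dots,p-1\}$ modulo $p$. Then $S^jJ_d\approx S^eJ_d$, and this module is free if $e>p-d$.
\end{Lemma}

\begin{proof}
For $d\geq2$, multiplication by a generator of the socle of $J_d$ gives exact sequences
\begin{equation}\label{eq: socle}
0\,\to\,S^{j-1}J_d\,\to\,S^jJ_d\,\to\,S^jJ_{d-1}\,\to\,0.
\end{equation}
If $p\nmid j$, then $S^jJ_p$ is a summand of $J_p\otimes S^{j-1}J_p$, hence free. The second assertion now follows from \eqref{eq: socle} by descending induction on $d$.

In particular, $S^{ap-1}J_d$ is free for $a\geq1$ and $d\geq2$. So the surjection $S^{ap}J_d\to S^{ap}J_1=k$ has free kernel, and it splits. Choose a Jordan basis of $J_d$ and let $x$ be its generating vector. The case $a=1$ gives an invariant $\nu\in S^pJ_d$ that is monic of degree $p$ in $x$. The polynomials of degree less than $p$ in $x$ form a graded submodule $B(d)\subset S(J_d)$, and division by $\nu$ gives
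$$
S(J_d)\,=\,\bigoplus_{a\geq0}\nu^aB(d).
$$
Since $B(d)_e=S^eJ_d$, it remains to show that $B(d)_j$ is free for $j>p-d$.

First let $d=p$. If $p\nmid j$, then $B(p)_j$ is a summand of a free module. If $j=ap$ with $a\geq1$, then $S^{ap}J_p\cong B(p)_{ap}\oplus S^{ap-p}J_p$ and both symmetric powers are $\approx k$, so $B(p)_{ap}$ is free. The sequences \eqref{eq: socle} restrict to exact sequences of the $B(d)_j$, and we conclude by descending induction on $d$.
\end{proof}

\subsection{Tilting modules}
For $1\leq s\leq p$, we set
$$
I_s\,:=\,\left\{-\tfrac{s-1}{2},\,-\tfrac{s-3}{2},\,\dots,\,\tfrac{s-1}{2}\right\}\,\subseteq\,\FF_p.
$$
For $s<p$, the complement of $I_s$ is $I_{p-s}$, and $0\in I_s$ if and only if $s$ is odd.

For a multiset $u$ in $\FF_p$, we put $\chi(u):=\sum_{a\in u}\zeta^a\in\QQ(\zeta)$. With $q:=\zeta^{(p+1)/2}$ and $[s]:=(q^s-q^{-s})/(q-q^{-1})$, we have
$$
\chi(I_s)=[s],\qquad [p]=0,\qquad [p-s]=[2p-s]=-[s].
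$$
The numbers $[1],[3],\dots,[p-2]$ are linearly independent over $\QQ$.

Given a weight system $w$, take one variable of weight $a$ for every $i$ and every $a\in w_i$. We denote by $S^{\bj}w$ the multiset of weights of the monomials of multidegree $\bj$. The \emph{standard} weight system is $I:=(I_{d_1},\dots,I_{d_r})$.

The following is the familiar link between $\C_p$ and the fusion rules of $\SL_2$, see \cite{GK,GM}.

\begin{Proposition}\label{prop: tilting}
Let $\bj$ be reduced and write $S^{\bj}V=J_{s_1}\oplus\dots\oplus J_{s_l}\oplus J_p^{\oplus f}$ with all $s_h<p$.
\begin{enumerate}
\item The $s_h$ and $f$ are the same for $H=\C_p$ and $H=\balpha_p$.
\item $S^{\bj}I$ is the union of $I_{s_1},\dots,I_{s_l}$ and $f$ copies of $\FF_p$.
\item $s_h-1\equiv\sum_ij_i(d_i-1)\pmod 2$ for all $h$.
\end{enumerate}
In particular, the $s_h$ are determined by (3) and by $\sum_h[s_h]=\chi(S^{\bj}I)$.
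\end{Proposition}

\begin{proof}
Embed $H$ into the upper unipotent subgroup $\GG_a\subset\SL_2$. For $d\leq p$, the module $L_d:=S^{d-1}(k^2)$ is tilting and restricts to $J_d$. We use the following facts from \cite[Part II, Chapter E]{Jantzen}. Tilting modules are closed under tensor products and direct summands, and there is exactly one indecomposable tilting module $T(m)$ of each highest weight $m\geq0$. Hence $T(m)=L_{m+1}$ for $m\leq p-1$, and for $m\geq p-1$, the module $T(m)$ is a summand of $L_p\otimes L_2^{\otimes(m-p+1)}$. In the latter case, it is free over both choices of $H$.

As all $j_i<p$, the module $T:=\bigotimes_iS^{j_i}L_{d_i}$ is a summand of a tensor product of copies of the $L_{d_i}$, so it is tilting. Thus $T=\bigoplus_hL_{s_h}\oplus T'$, where $T'$ is free over both choices of $H$. This proves (1).

Dividing the weights of $T$ by $2$ in $\FF_p$, we obtain $S^{\bj}I$. The summand $L_s$ contributes $I_s$. The summand $T'$ is a free graded module over $k[N]/(N^p)$, where the Lie algebra generator $N$ has weight $2$. So it contributes copies of $\FF_p$, which proves (2). Assertion (3) follows from the action of $-1\in\SL_2$.
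\end{proof}

Combining this with Lemma \ref{lem: periodicity} and comparing dimensions, we obtain the following.

\begin{Corollary}\label{cor: same type}
For every $\bj$, the Jordan type of $S^{\bj}V$ is the same for $\C_p$ and for $\balpha_p$.
\end{Corollary}

\subsection{Some explicit summands}
For a subset $u\subseteq\FF_p$, we have
\begin{equation}\label{eq: generating}
\sum_{j\geq0}\chi(S^ju)\,z^j\,=\,\prod_{a\in u}\frac{1}{1-\zeta^az}\,=\,\frac{1}{1-z^p}\prod_{a\notin u}(1-\zeta^az).
\end{equation}
The sums of $j$ distinct elements of $I_m$ form the multiset $S^jI_{m-j+1}$. Applying \eqref{eq: generating} to $u=I_d$, we thus get
\begin{equation}\label{eq: reciprocity}
\chi(S^jI_d)\,=\,(-1)^j\,\chi(S^jI_{p-d-j+1})\qquad\text{for }0\leq j\leq p-d.
\end{equation}

\begin{Lemma}\label{lem: summands}\leavevmode
\begin{enumerate}
\item If $d$ is even, then $S^{p-d}J_d\approx J_{p-1}$.
\item $J_s\otimes J_s$ has a summand $J_1$ if $s\leq p-1$, and a summand $J_3$ if $2\leq s\leq p-2$.
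\item $S^2J_d$ has a summand $J_3$ if $d$ is even and $d\leq p-3$. It has a summand $J_5$ if $d$ is odd and $3\leq d\leq p-4$.
\item If $d$ is even and $4\leq d\leq p-7$, then $S^4J_d$ has a summand $J_1$.
\item For $p\geq7$, we have $S^2J_{p-3}\approx J_3$. For $p\geq11$, we have
$$
S^2J_{p-5}\approx J_3\oplus J_7,\quad S^3J_{p-5}\approx J_{p-3}\oplus J_{p-7},\quad S^4J_{p-5}\approx J_5.
$$
\end{enumerate}
\end{Lemma}

\begin{proof}
In each case, we compute $\chi$ and apply Proposition \ref{prop: tilting}. In (1), equation \eqref{eq: reciprocity} gives $\chi=-1=[p-1]$.

In (2), we may replace $s$ by $p-s$ and assume $2s<p$. Then $\chi=[s]^2=[1]+[3]+\dots+[2s-1]$.

In (3), we may replace $d$ by $p-1-d$ by \eqref{eq: reciprocity} and assume $2d<p$. Then $\chi=[2d-1]+[2d-5]+\cdots$, and this sum ends with $[3]$ or with $[5]+[1]$, respectively.

In (4), we may likewise replace $d$ by $p-3-d$ and assume $2d\leq p-3$. Decomposing $S^4(S^{d-1}\mathbb{C}^2)$ into irreducibles expresses $\chi$ as a sum of terms $[s]$ with $s$ odd and $s\leq4d-3\leq2p-9$. A term with $s>p$ equals $-[2p-s]$ with $2p-s\geq9$. So the multiplicity of $J_1$ is the dimension of the space of quartic invariants of binary forms of degree $d-1$. By Hermite reciprocity, this is the dimension of the space of invariants of degree $d-1$ of binary quartics. It is positive, because binary quartics have invariants of degrees $2$ and $3$.

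In (5), equation \eqref{eq: reciprocity} gives $\chi=[3]$, $[3]+[7]$, $-[3]-[7]$, and $[5]$, respectively.
\end{proof}

\section{Admissible weight systems}
This section contains the combinatorial part of the article. We construct admissible weight systems and find an obstruction to their existence.

\subsection{Generalities}
Let $b_{\bj}(V)$ be the number of Jordan blocks of $S^{\bj}V$. It is the dimension of the space of invariants for both $\C_p$ and $\balpha_p$. For a weight system $w$, let $m_{\bj}(w)$ be the multiplicity of $0$ in $S^{\bj}w$. We write $b_j(V)$ and $m_j(w)$ for the sums over all $\bj$ of total degree $j$. Note that $m_j(w)$ depends only on the multiset union of the $w_i$.

Consider the free $k[[t]]$-modules
\begin{equation}\label{eq: Lie lattice}
M_i\,:=\,k[[t]][N]\Big/\prod_{a\in w_i}(N-at),
\end{equation}
and let $N$ act on $S^{\bj}M:=\bigotimes_iS^{j_i}M_i$ by the Leibniz rule. Over $k((t))$, this operator is diagonalisable and its kernel has dimension $m_{\bj}(w)$. Modulo $t$, we obtain the $\balpha_p$-module $S^{\bj}V$. Therefore,
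$$
m_{\bj}(w)\,\leq\,b_{\bj}(V)\qquad\text{for all }\bj.
$$

\begin{Definition}
A weight system $w$ is \emph{admissible} if $m_{\bj}(w)=b_{\bj}(V)$ for all $\bj$, or equivalently, if $m_j(w)=b_j(V)$ for all $j$.
\end{Definition}

\begin{Lemma}\label{lem: finite check}
The difference $b_{\bj}(V)-m_{\bj}(w)$ depends only on $\bj$ modulo $p$, and it vanishes unless $\bj$ is congruent to a reduced multidegree. Hence admissibility can be tested on reduced multidegrees.
\end{Lemma}

\begin{proof}
Let $D:=\dim S^{\bj}V$. The number $p\,b_{\bj}(V)-D$ is the sum of $p-s$ over the blocks $J_s$ of $S^{\bj}V$. The number $p\,m_{\bj}(w)-D$ is the trace of $\prod_i\chi(S^{j_i}w_i)$ from $\QQ(\zeta)$ to $\QQ$. By Lemma \ref{lem: periodicity} and \eqref{eq: generating}, each of these two numbers has the stated properties.
\end{proof}

In practice, the weights will not come distributed among the blocks.

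\begin{Lemma}\label{lem: distribute}
Let $u$ be a multiset of $\dim V$ elements of $\FF_p$, in which $a$ has multiplicity $n_a$. Assume that $m_j(u)=b_j(V)$ for all $j$ and that
\begin{equation}\label{eq: dominance}
\sum_{a\in T}n_a\,\leq\,\sum_i\min(d_i,|T|)\qquad\text{for all }T\subseteq\FF_p.
\end{equation}
Then $u$ is the union of an admissible weight system.
\end{Lemma}

\begin{proof}
By the Gale--Ryser theorem \cite{Gale,Ryser}, condition \eqref{eq: dominance} is equivalent to the existence of a matrix of zeros and ones with row sums $d_i$ and column sums $n_a$. Let $w_i$ be the support of its $i$-th row.
\end{proof}

\subsection{Existence}

\begin{Proposition}\label{prop: existence}
An admissible weight system exists in the following cases:
\begin{enumerate}
\item $V$ has at most two even blocks and these have size $p-1$. If there are none, then the standard system $I$ is admissible.
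\item $V=J_d$ with $d\in\{2,p-5,p-3,p-1\}$.
\item $c\leq2$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We take $w_i=I_{d_i}+\beta_i$ with $\beta_i\in\FF_p$. Then $S^{\bj}w$ is the translate of $S^{\bj}I$ by $\beta\cdot\bj:=\sum_i\beta_ij_i$. By Proposition \ref{prop: tilting} and Lemma \ref{lem: finite check}, the system $w$ is admissible if and only if
$$
\beta\cdot\bj\in I_s\quad\text{for every reduced $\bj$ and every non-free block $J_s$ of }S^{\bj}V.
$$

In (1), put $\beta_i=0$ on the odd blocks, $\beta_i=\frac12$ on the first even block, and $\beta_i=-\frac12$ on the second. In a reduced multidegree, each even block has degree $0$ or $1$. If the sum of these degrees is even, then $\beta\cdot\bj=0$ and $s$ is odd. Otherwise, $\beta\cdot\bj=\pm\frac12$ and $s$ is even. In both cases, $\beta\cdot\bj\in I_s$.

In (2), put $\beta=\frac12$. Since $s\equiv j+1\pmod2$, it suffices to check that $s\geq j+1$ for $j\leq p-d$. This is clear for $j\leq1$, and also for $d=2$, where $S^jJ_2=J_{j+1}$. The remaining cases are listed in Lemma \ref{lem: summands} (1) and (5).

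In (3), trivial blocks with weight $0$ can be ignored. By (1) and (2), only $V=J_2\oplus J_2$ remains. Take $w=(\{0,1\},\{0,-1\})$. For reduced $\bj$, we have $S^{\bj}V=J_{j_1+1}\otimes J_{j_2+1}$, and both $b_{\bj}(V)$ and $m_{\bj}(w)$ equal $\min(j_1,j_2)+1$.
\end{proof}

\subsection{The barycentre obstruction}
Let $w$ be an admissible weight system. For $d_i<p$, the \emph{barycentre} of $w_i$ is
$$
\beta_i\,:=\,\frac{1}{d_i}\sum_{a\in w_i}a\,\in\,\FF_p.
$$
For $d_i=p$, we put $\beta_i:=0$.

\begin{Lemma}\label{lem: degree two}
If $d_i$ is odd, then $w_i=-w_i$, and so $\beta_i=0$. If $d_i$ is even, then there is exactly one $a\in w_i$ with $-a\notin w_i$, and so $\beta_i\neq0$.
\end{Lemma}

\begin{proof}
We may assume $d:=d_i<p$. Admissibility in degree one gives $0\in w_i$. Next, $b_2(J_d)=m_2(I_d)=\lceil d/2\rceil$. For $d\leq p-2$, the first equality holds by Proposition \ref{prop: tilting}, since all blocks of $S^2J_d$ are odd. For $d=p-1$, it holds by Lemma \ref{lem: finite check}. On the other hand, $m_2(w_i)-1$ is the number of pairs $\{a,-a\}\subseteq w_i$ with $a\neq0$. So there are $\lceil d/2\rceil-1$ such pairs.
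\end{proof}

\begin{Proposition}\label{prop: barycentre}
If $\bj$ is reduced and $S^{\bj}V$ has a summand $J_1$, then $\sum_i\beta_ij_i=0$.
\end{Proposition}

\begin{proof}
We use the modules \eqref{eq: Lie lattice}. By admissibility, $N$ has the same rank on $S^{\bj}M$ as on its reduction. So its kernel and cokernel are free and commute with reduction modulo $t$. The summand $J_1$ therefore gives a vector $v\in S^{\bj}M$ and a linear form $\varphi$ on $S^{\bj}M$ with
$$
Nv=0,\qquad\varphi\circ N=0,\qquad\varphi(v)=1.
$$
As all $j_i<p$, the module $S^{\bj}M$ is an $N$-equivariant summand of $P:=\bigotimes_iM_i^{\otimes j_i}$. Thus $v\otimes\varphi$ defines an endomorphism $e$ of $P$ with $eN=Ne=0$ and $\Tr(e)=1$.

Fix one tensor factor of $P$. It is a copy of some $M_i$ with $d_i<p$, because $\bj$ is reduced. Let $N'$ be the action of $N$ on this factor alone. The partial trace of $e$ over the other factors is an endomorphism of $M_i$. It commutes with $N$, because $[N',e]=-[N-N',e]$ and the latter has partial trace zero. Since $M_i$ is cyclic, it equals $g(N)$ for some polynomial $g$ over $k[[t]]$. Hence
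$$
1\,=\,\Tr(e)\,=\,\sum_{a\in w_i}g(at)\,\equiv\,d_i\,g(0)\pmod t
$$
and
$$
\Tr(eN')\,=\,\sum_{a\in w_i}at\,g(at)\,\equiv\,\beta_i\,t\pmod{t^2}.
$$
Summing over all tensor factors gives $0=\Tr(eN)\equiv t\sum_i\beta_ij_i\pmod{t^2}$.
\end{proof}

\begin{Corollary}\label{cor: obstruction}
Assume that $V$ has an admissible weight system.
\begin{enumerate}
\item $V$ has at most two even blocks.
\item Their sizes lie in $\{2,p-5,p-3,p-1\}$.
\item If $V$ has at least three odd blocks of size different from $1$ and $p$, then every even block has size $p-1$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Suppose that $d_1$ and $d_2$ are even. By Lemma \ref{lem: summands} (1) and (2), the module $S^{p-d_1}J_{d_1}\otimes S^{p-d_2}J_{d_2}$ has a summand $J_1$. So $d_1\beta_1+d_2\beta_2=0$ by Proposition \ref{prop: barycentre}. If $d_3$ were even as well, the three resulting relations would give $2d_1\beta_1=0$, contradicting Lemma \ref{lem: degree two}. This proves (1).

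If $d_1$ is even and $4\leq d_1\leq p-7$, then Lemma \ref{lem: summands} (4) gives $4\beta_1=0$, which is again impossible. This proves (2).

For (3), we use Lemma \ref{lem: summands} (2) and (3). Two of the three odd blocks either both have size $p-2$ or both have size at most $p-4$. In the first case, their tensor product has a summand $J_3$. In the second case, the tensor product of their symmetric squares has a summand $J_5\otimes J_5$, hence a summand $J_3$. Now suppose that $d_1$ is even and $d_1\leq p-3$. Then $S^2J_{d_1}$ also has a summand $J_3$, and $J_3\otimes J_3$ has a summand $J_1$. The multidegree in question is reduced, and odd blocks have barycentre zero. So $2\beta_1=0$, a contradiction.
\end{proof}

\section{Lifts and their linearisation}
We now relate admissible weight systems to arbitrary lifts of the singularity.

Let $A$ be the completion of $S(V)$ at the origin, so that $R:=A^{\C_p}$ is the complete local ring of $X_V$ at the origin. Let $\Lambda$ be either $W_2(k)$ or a complete DVR of characteristic zero with residue field $k$, and let $\pi$ generate its maximal ideal.

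\begin{Definition}
We say that $X_V$ \emph{lifts to $\Lambda$} if there is a flat, complete, Noetherian, local $\Lambda$-algebra $\widetilde R$ with $\widetilde R/\pi\cong R$ as $k$-algebras. It \emph{lifts to characteristic zero} if it lifts to some DVR $\Lambda$ as above, and it \emph{lifts modulo $p^2$} if it lifts to $W_2(k)$.
\end{Definition}

An algebraic or formal lift of the variety $X_V$ gives such a lift by completion. Our criteria do not depend on $k$, so allowing extensions of the residue field would change nothing.

\subsection{Linearisation}

\begin{Proposition}\label{prop: linearisation}
Assume that $c\geq3$ and that $X_V$ lifts to $\Lambda$. Then there is a $\Lambda\C_p$-module $M$, free over $\Lambda$, such that $M/\pi\cong V$ and $M^{\C_p}\to V^{\C_p}$ is surjective. If $\Lambda$ is a DVR, then moreover
$$
\rank\,(S^jM)^{\C_p}\,=\,b_j(V)\qquad\text{for all }j.
$$
\end{Proposition}

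\begin{proof}
First, we lift the action. Let $Y\subset\Spec A$ be the complement of the fixed locus and let $U\subset\Spec R$ be its image, so that $Y\to U$ is an \'etale $\C_p$-torsor. Let $U_m\subset\Spec\widetilde R/\pi^m$ be the open subscheme with the same underlying space as $U$. By topological invariance of the \'etale site, the torsor extends to a compatible system of torsors $Y_m\to U_m$, and $Y_m$ is flat over $\Lambda/\pi^m$.

Since $A$ is regular and $c\geq3$, we have $H^0(Y,\OO_Y)=A$ and $H^1(Y,\OO_Y)=0$. Thus, as long as $\pi^m\neq0$, the rings $A_m:=H^0(Y_m,\OO_{Y_m})$ fit into exact sequences
$$
0\,\to\,A\,\xrightarrow{\pi^m}\,A_{m+1}\,\to\,A_m\,\to\,0.
$$
So $\widetilde A:=\varprojlim A_m$ is flat and $\pi$-adically complete, with $\widetilde A/\pi=A$. It is therefore a power series ring over $\Lambda$, and any elements lifting a basis of $V$ are coordinates. The group $\C_p$ acts on $\widetilde A$, and $\widetilde R$ maps to $\widetilde A^{\C_p}$. As $\widetilde R\to R$ is surjective, we find that
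\begin{equation}\label{eq: invariants lift}
\widetilde A^{\C_p}\,\to\,A^{\C_p}\quad\text{is surjective.}
\end{equation}

Next, we find a fixed point. Choose a basis $x_{i,1},\dots,x_{i,d_i}$ of each block such that $(\sigma-1)x_{i,1}=0$ and $(\sigma-1)x_{i,l}=x_{i,l-1}$ for $l\geq2$. By \eqref{eq: invariants lift}, we can choose lifts $\widetilde x_{i,l}\in\widetilde A$ for which the $\widetilde x_{i,1}$ are invariant. The ideal of the fixed scheme is generated by the images of the coordinates under $\sigma-1$, hence by the elements $(\sigma-1)\widetilde x_{i,l}$ with $l\geq2$. Together with the $\widetilde x_{i,d_i}$, these elements lift a basis of $V$. So together they generate an ideal $\ideala$ with $\widetilde A/\ideala=\Lambda$. It is $\sigma$-stable, because it contains the ideal of the fixed scheme.

Put $M:=\ideala/\ideala^2$. This is a free $\Lambda$-module that lifts $V$. Subtracting from each $\widetilde x_{i,1}$ its value in $\widetilde A/\ideala$, we obtain invariants of $M$ that lift a basis of $V^{\C_p}$.

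Finally, let $\Lambda$ be a DVR. The free module $\widetilde A/\ideala^{j+1}$ has a filtration with quotients $S^iM$ for $i\leq j$, and its reduction is $\bigoplus_{i\leq j}S^iV$. Every invariant of the reduction comes from $A^{\C_p}$, so it lifts by \eqref{eq: invariants lift}. The invariants form a saturated submodule, whose rank can be computed after inverting $p$. Therefore,
$$
\sum_{i\leq j}\rank\,(S^iM)^{\C_p}\,=\,\rank\,(\widetilde A/\ideala^{j+1})^{\C_p}\,=\,\sum_{i\leq j}b_i(V).
$$
This holds for all $j$, which proves the last assertion.
\end{proof}

\subsection{Lifts to characteristic zero}

\begin{Theorem}\label{thm: criterion}
The following are equivalent:
\begin{enumerate}
\item $X_V$ lifts to characteristic zero.
\item $V$ has an admissible weight system.
\item There is a $\C_p$-lattice $M$ over $W(k)[\zeta]$ that lifts $V$ and satisfies $S(M)^{\C_p}\otimes k=S(V)^{\C_p}$.
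\end{enumerate}
\end{Theorem}

\begin{proof}
For $(3)\Rightarrow(1)$, complete the flat and finitely generated algebra $S(M)^{\C_p}$ at the origin of its special fibre.

For $(2)\Rightarrow(3)$, let $w$ be admissible and put
$$
M\,:=\,\bigoplus_iW(k)[\zeta][\sigma]\Big/\prod_{a\in w_i}(\sigma-\zeta^a).
$$
This is a $\C_p$-lattice with reduction $V$. The submodule $(S^jM)^{\C_p}\subseteq S^jM$ is saturated of rank $m_j(w)$. Its reduction thus injects into $(S^jV)^{\C_p}$, and the dimensions agree.

For $(1)\Rightarrow(2)$, we may assume $c\geq3$ by Proposition \ref{prop: existence} (3). Take $M$ as in Proposition \ref{prop: linearisation} and adjoin $\zeta$ to $\Lambda$. Let $n_a$ be the multiplicity of the eigenvalue $\zeta^a$ of $\sigma$ on $M$, and let $u$ be the corresponding multiset. Then $m_j(u)=b_j(V)$ for all $j$. For $T\subseteq\FF_p$, the kernel of $\prod_{a\in T}(\sigma-\zeta^a)$ on $M$ is saturated of rank $\sum_{a\in T}n_a$. Its reduction lies in the kernel of $(\sigma-1)^{|T|}$ on $V$, which has dimension $\sum_i\min(d_i,|T|)$. So \eqref{eq: dominance} holds and Lemma \ref{lem: distribute} applies.
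\end{proof}

\begin{Theorem}\label{thm: classification}
Assertions (1)--(4) of Theorem \ref{thm: intro} hold.
\end{Theorem}

\begin{proof}
Combine Theorem \ref{thm: criterion}, Proposition \ref{prop: existence}, and Corollary \ref{cor: obstruction}. For (3), note that if $X_V$ lifts, then at most two of the five blocks are even, so at least three are odd.
\end{proof}

\begin{Remark}
If all blocks are odd, then the lattice attached to the standard weight system is defined over $W(k)[\zeta+\zeta^{-1}]$, and so is the lift of $X_V$.
\end{Remark}

\subsection{Lifts modulo $p^2$}

\begin{Theorem}\label{thm: W2}
If $c\geq3$, then the following are equivalent:
\begin{enumerate}
\item $X_V$ lifts to $W(k)$.
\item $X_V$ lifts modulo $p^2$.
\item All blocks have size $1$ or $p$, that is, $V$ is a permutation representation.
\end{enumerate}
\end{Theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is trivial. For $(3)\Rightarrow(1)$, note that the orbit sums of monomials form a basis of the invariants of a permutation representation over any ring.

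Assume (2) and take $M$ as in Proposition \ref{prop: linearisation}. The operator $\sigma-1$ kills a direct summand of $M$ of rank $r$, and it has rank $c$ modulo $p$. Thus $Q:=(\sigma-1)M$ is a free $W_2(k)$-module and a direct summand of $M$ over $W_2(k)$, and
$$
Q/pQ\,=\,(\sigma-1)V\,=\,\bigoplus_{d_i\geq2}J_{d_i-1}.
$$
Moreover, $1+\sigma+\dots+\sigma^{p-1}$ kills $Q$, so $Q$ is a module over $W(k)[\zeta]/p^2$. It is therefore a direct sum of cyclic modules of lengths $l\leq2(p-1)$. On such a summand, the image of multiplication by $p$ has length $\max(l-p+1,0)\leq l/2$, with equality only if $l=2(p-1)$. Since $Q$ is free over $W_2(k)$, equality holds for every summand. Hence all blocks of $Q/pQ$ have size $p-1$, which proves (3).
\end{proof}

\section{Degenerations to $\balpha_p$-quotients}
The same numerical data control degenerations in equal characteristic.

Let $\mathcal G$ be a finite flat group scheme of order $p$ over $k[[t]]$ with special fibre $\balpha_p$. Let $M$ be a representation of $\mathcal G$ on a free module of finite rank, whose reduction is the $\balpha_p$-module $V=\bigoplus_iJ_{d_i}$. The \emph{comparison map} is
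$$
\gamma\,:\,S(M)^{\mathcal G}\otimes k\,\to\,S(V)^{\balpha_p}.
$$
Invariants commute with flat base change, so this setting also covers families over a smooth curve.

\begin{Theorem}\label{thm: degeneration}\leavevmode
\begin{enumerate}
\item If the geometric generic fibre of $\mathcal G$ is $\C_p$ and acts with blocks of sizes $d_1,\dots,d_r$, then $\gamma$ is an isomorphism.
\item If the geometric generic fibre of $\mathcal G$ is $\bmu_p$ and acts with multiset of weights $u$, then $\gamma$ is an isomorphism if and only if $u$ is the union of an admissible weight system.
\end{enumerate}
A family as in (1) exists for every $V$, and a family as in (2) exists for every weight system.
\end{Theorem}

\begin{proof}
The invariants of $S^jM$ are the kernel of a map of free modules, so they are saturated and $\gamma$ is injective. Hence $\gamma$ is an isomorphism if and only if the invariants of degree $j$ on the geometric generic fibre have dimension $b_j(V)$ for all $j$. Now (1) follows from Corollary \ref{cor: same type}.

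In (2), the condition reads $m_j(u)=b_j(V)$ for all $j$, so it holds for admissible weight systems. For the converse, it suffices by Lemma \ref{lem: distribute} to check \eqref{eq: dominance}. By the Tate--Oort classification \cite{TO}, the action of $\mathcal G$ is given by an operator $N$ with $N^p=\lambda N$, where $0\neq\lambda\in(t)$. After a finite extension of $k[[t]]$, we may write $\lambda=\tau^{p-1}$ in such a way that the eigenvalues of $N$ are the $a\tau$ with $a\in u$. The kernel of $\prod_{a\in T}(N-a\tau)$ is saturated and reduces into the kernel of $N^{|T|}$ on $V$. This gives \eqref{eq: dominance}.

For a family as in (1), let the subgroup scheme $\{x^p=t^{p-1}x\}$ of $\GG_a$ act on $V\otimes k[[t]]$ by the truncated exponential $\exp(xN)$. For a family as in (2), take the direct sum of the modules \eqref{eq: Lie lattice}, on which $N^p=t^{p-1}N$.
\end{proof}

\begin{Example}
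Let $V=J_d$ with $3\leq d\leq p-2$. The weights $0,1,\dots,d-1$ are not admissible by Lemma \ref{lem: degree two}, since they include $1$ and $2$ but neither $-1$ nor $-2$. So $\gamma$ is not an isomorphism for these weights. If $d$ is odd, it becomes one after translating the weights to $I_d$. If $d$ is even and $4\leq d\leq p-7$, then no choice of weights works.
\end{Example}

\section{Examples and applications}

\subsection{Non-liftable rings of invariants}

\begin{Example}
If $\dim V\leq3$, then $c\leq2$ and $X_V$ lifts to characteristic zero. The fourfold $X_{J_4}$ lifts to characteristic zero for $p=5$ and $p=7$, and it does not for $p\geq11$. The sixfold $X_{J_2^{\oplus3}}$ does not lift for any odd $p$. None of these fourfolds and sixfolds lifts modulo $p^2$.
\end{Example}

\begin{Corollary}\label{cor: all groups}
Every finite group $G$ of order divisible by $p$ has a faithful representation $E$ such that $\Spec S(E)^G$ lifts neither to characteristic zero nor modulo $p^2$, not even formally.
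\end{Corollary}

\begin{proof}
Choose $\C_p\subseteq G$ and put $E:=kG\oplus\mathrm{Ind}_{\C_p}^G(J_1\oplus J_2^{\oplus3})$. The dual of $E$ contains $k[G/\C_p]$, so $\Spec S(E)$ has a point with stabiliser $\C_p$. Translation by this point is $\C_p$-equivariant. Thus the complete local ring of the quotient at its image is that of $X_V$ at the origin, where $V$ is the restriction of $E$ to $\C_p$. Since $J_2^{\oplus3}$ is a summand of $V$, Theorems \ref{thm: classification} and \ref{thm: W2} apply.
\end{proof}

\subsection{Terminal singularities}
Put $D_V:=\sum_id_i(d_i-1)/2$. By Yasuda \cite{Yasuda}, the variety $X_V$ is terminal if $D_V>p$. For example, $V=J_2^{\oplus(p+1)}$ gives a terminal singularity that does not lift to characteristic zero. In the other direction, we have the following.

\begin{Corollary}\label{cor: terminal}
Let $p\geq5$ and let $d\geq5$ be the least odd integer with $d(d-1)>2p$, so that $d\leq\sqrt{2p}+3$. Then there is a flat affine scheme of finite type and relative dimension $d$ over $W(k)[\zeta]$ such that
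\begin{enumerate}
\item the generic fibre is the cyclic quotient singularity of type $\frac1p\left(0,\pm1,\dots,\pm\frac{d-1}{2}\right)$, which is toric, Gorenstein, and terminal, and
\item the special fibre is terminal and not Cohen--Macaulay.
\end{enumerate}
\end{Corollary}

\begin{proof}
We have $d\leq p$. Take the lift of $X_{J_d}$ attached to the standard weight system. On the generic fibre, every non-trivial group element has determinant $1$ and age $(d-1)/2>1$, so (1) follows from the Reid--Tai criterion. The special fibre is terminal by \cite{Yasuda}, and it is not Cohen--Macaulay by \cite{ES}, since $c=d-1\geq3$.
\end{proof}

\end{document}
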